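\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ao}{ao}

\title{Schur coefficients of claw-free graphs can be prescribed arbitrarily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matherne and Morales, and independently Prajapati, disproved the Stanley--Gasharov conjecture by finding line graphs whose chromatic symmetric functions have a negative Schur coefficient. We show that the failure is universal. Every homogeneous symmetric function with rational coefficients occurs, up to a positive scalar and a common shift of the shapes, inside the Schur expansion of a connected line graph, and all the other Schur coefficients of that graph are nonnegative. The graph can be taken to be the line graph of a graph of arbitrarily large girth. In particular, there are infinitely many minimal counterexamples to the conjecture.
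\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph. Stanley \cite{St95} attached to $G$ its {\em chromatic symmetric function}
\[
X_G({\bf x})=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. The graph $G$ is {\em claw-free} if $K_{1,3}$ is not one of its induced subgraphs. For example, the line graph $L(H)$ of any multigraph $H$ is claw-free. We call $G$ {\em Schur positive} if every coefficient $[s_\lambda]X_G$ in the Schur expansion of $X_G$ is nonnegative.

\begin{conjecture}[Stanley--Gasharov {\cite[Conjecture 1.4]{St98}}]\label{conj:SG}
Every claw-free graph is Schur positive.
\end{conjecture}

The conjecture holds for claw-free incomparability graphs by a theorem of Gasharov \cite{Ga}, which Hikita \cite{Hi} strengthened to $e$-positivity. It is false in general. Matherne and Morales \cite{MM} and Prajapati \cite{Pr} found two line graphs $G_1$ and $G_2$ on $12$ vertices with $[s_{3333}]X_{G_1}=-64$ and $[s_{3333}]X_{G_2}=-40$. Wang, Zhang, and Zhao \cite{WZZ} extended these examples to two infinite families.

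One can still ask whether the negative coefficients of a claw-free graph have to be isolated, or small compared with their neighbors, or subject to some other inequality. In this note we show that, after a shift, they can be anything at all. The sum of two partitions is taken row by row, and $\alpha(G)$ and $\chi(G)$ denote the independence and chromatic numbers. For every graph, $[s_\lambda]X_G$ vanishes unless $\lambda_1\le\alpha(G)$ and $\ell(\lambda)\ge\chi(G)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $g\ge3$, and choose a rational number $c_\mu$ for each $\mu\vdash d$. There are a connected simple graph of girth at least $g$, with line graph $G$, a partition $\Lambda$, and a constant $C>0$ such that
\begin{enumerate}[(i)]
\item $[s_{\Lambda+\mu}]X_G=C\,c_\mu$ for every $\mu\vdash d$, and
\item $[s_\lambda]X_G>0$ for every other $\lambda\vdash|V(G)|$ with $\lambda_1\le\alpha(G)$ and $\ell(\lambda)\ge\chi(G)$.
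\end{enumerate}
For any odd $k\ge16(d+4)^2$, the partition $\Lambda$ can be taken of the form $(N^{k-1},N-1,1^{m-k})$.
\end{theorem}

Thus any two disjoint sets of partitions of $d$ become, after the shift, exactly the set of negative coefficients and the set of nontrivial zero coefficients of a connected line graph. Also, a homogeneous polynomial inequality among the numbers $[s_{\Lambda+\mu}]X_G$, $\mu\vdash d$, holds for all $\Lambda$ and all connected line graphs only if it holds for arbitrary real numbers. Some shift is unavoidable, since the hook coefficients of every graph are nonnegative \cite{Ka}.

The girth condition shows that Conjecture~\ref{conj:SG} cannot be repaired by forbidding finitely many counterexamples.

\begin{corollary}\label{cor:minimal}
There are infinitely many line graphs that are not Schur positive, but all of whose proper induced subgraphs are.
\end{corollary}

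The proof of Theorem~\ref{thm:main} uses no computer calculation. In Section~\ref{sec:sums} we show that, in an odd number $k$ of variables, chromatic symmetric polynomials of line graphs can be added. In Section~\ref{sec:finite} we find such a sum that imitates the constant $-1$, and we use it to prescribe all Schur coefficients near a rectangle with $k$ rows. In Section~\ref{sec:long} we show that adding many cliques makes the coefficients with more than $k$ rows positive. In Section~\ref{sec:proof} we make the graph connected and finish the proof.

\subsection{Related work}
On the positive side, Bayer, Castellano, and Celano \cite{BCC} proved that $[s_\lambda]X_G\ge0$ for claw-free $G$ when $\lambda_3\le1$. Prabha and Pattekar \cite{PP}, using a theorem of Vailaya, showed that the claw and the net are the only minimal graphs that are not $e$-positive. Corollary~\ref{cor:minimal} shows that Schur positivity has no such finite list. It does not follow from \cite{WZZ}, since every graph in those two families contains $G_1$ or $G_2$ as an induced subgraph.

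We borrow several ideas. Lemma~\ref{lem:inverter} is a counting version of the inverting component of Holyer \cite{Ho}, whose NP-completeness proof for edge coloring was extended to every degree by Leven and Galil \cite{LG}. Signatures of edge-coloring gadgets, and cones containing them, are studied in \cite{CGW,DL}. Section~\ref{sec:long} follows the approach to eventual positivity through extreme states, as in the work of Handelman \cite{Ha} and the ring theorem of Vershik and Kerov (see \cite{BO}). Shifting a Schur coefficient by attaching a clique is the method of \cite{WZZ}.

\section{Sums of chromatic symmetric polynomials}\label{sec:sums}

Our notation for symmetric functions is that of \cite[Chapter 7]{EC2}. Fix an odd integer $k\ge3$. In this section and the next, symmetric functions are evaluated at $x_1,\dots,x_k$. Thus $e_k=x_1\cdots x_k$, and we put $\bar e_i=e_i(x_1^{-1},\dots,x_k^{-1})=e_{k-i}/e_k$. For a multigraph $H$, let
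\[
W_H=X_{L(H)}(x_1,\dots,x_k)
\]
be the generating function of the proper edge colorings of $H$ with colors in $[k]$.

A {\em gadget} is a multigraph in which every vertex has degree $k$, and in which edges may have free ends. An edge with one free end is {\em dangling}, and an edge with two free ends is a {\em wire}. If there are $n$ free ends, listed in some order, the {\em signature} of the gadget is the function on $[k]^n$ that counts the proper edge colorings with given colors at the free ends. A nonzero function $[k]^n\to\mathbb{Q}$ is {\em realizable} if it is a positive multiple of a signature. For instance, a wire realizes $\delta_{ab}$.

Disjoint union multiplies signatures, and joining two free ends corresponds to setting two arguments equal and summing over their common value. So these operations preserve realizability as long as the result is nonzero. (A nonzero result rules out loops. A closed wire contributes a factor $k$ and is discarded.)

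In a coloring of a gadget, the number of free ends of any one color has the parity of the number of vertices. Since $k$ is odd, $n$ has this parity as well. Hence
\begin{equation}\label{eq:parity}
\text{if $n$ is even, then so are the number of vertices and the number of free ends of each color.}
\end{equation}

For $r$-tuples of colors $A$ and $B$, let $J(A;B)=1$ if each tuple has distinct entries and the two tuples form the same set, and let $J(A;B)=0$ otherwise. For $1\le r\le k-1$, this function is realized by two vertices joined by $k-r$ parallel edges. We identify a tuple with distinct entries with its underlying set.

\begin{lemma}\label{lem:inverter}
For some $\beta,\beta'>0$, the following function is realizable:
\[
I(ab;cd;pq)=\beta\,\delta_{ab}\,J(cd;pq)+\beta'\,J(ab;pq)\,\delta_{cd}.
\]
\end{lemma}

\begin{proof}
Let $1\le s\le k-2$. For an $s$-tuple $A$, an $(s+1)$-tuple $A'$, and colors $b,b',w$, consider
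\begin{equation}\label{eq:converter}
\sum_{S,T,i,j,l}J(S,i;A,l)\,J(S,w;T,j)\,J(i,b';b,j)\,J(T,l;A'),
\end{equation}
where $S,T$ run over $s$-tuples and $i,j,l$ over colors. The sum vanishes unless $A$ and $A'$ have distinct entries. When they do, we claim that it equals $s!^2$ if
\begin{equation}\label{eq:step}
w\notin A\sd\{b\}\qquad\text{and}\qquad A'\sd\{b'\}=(A\sd\{b\})\cup\{w\},
\end{equation}
and equals $0$ otherwise. The third factor forces $i=j$ if $b=b'$, and $(i,j)=(b,b')$ if $b\ne b'$. There are three cases.
\begin{itemize}
\item Let $b=b'$. Since $i\notin S$, the second factor forces $i=w$ and $T=S$. Since $l\notin T$, the first forces $l=w$ and $S=A$. These values give a nonzero term exactly when $w\notin A\cup\{b\}$ and $A'=A\cup\{w\}$.
\item Let $b\ne b'$ and $b\notin A$. Then $l=b$, $S=A$, and $T=(A\cup\{w\})\setminus\{b'\}$. The term is nonzero exactly when $w\notin A\cup\{b\}$, $b'\in A\cup\{w\}$, and $A'=(A\cup\{b,w\})\setminus\{b'\}$.
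\item Let $b\ne b'$ and $b\in A$. Then $l\in S\setminus T$, so $l=b'$. With $A_0=A\setminus\{b\}$ we get $S=A_0\cup\{b'\}$ and $T=A_0\cup\{w\}$. The term is nonzero exactly when $b'$ and $w$ are distinct colors outside $A_0$ and $A'=A_0\cup\{b',w\}$.
\end{itemize}
In each case the condition is equivalent to \eqref{eq:step}, because $|A'|=|A|+1$. This proves the claim.

Now chain the gadgets \eqref{eq:converter} for $s=1,\dots,k-2$, joining the ends $(A',b')$ of each to the ends $(A,b)$ of the next. Call the first pair $(a,b)$ and the last pair $(A',d)$. Attach the $k-1$ ends of this last $A'$ to a new vertex with one more dangling edge $c$. Attach the $k-2$ ends $w$ to a new vertex with two more dangling edges $p,q$. By \eqref{eq:step}, a coloring exists exactly when $p\ne q$ and $\{p,q\}$ is the disjoint union of $\{a\}\sd\{b\}$ and $\{c\}\sd\{d\}$. The number of intermediate pairs $(A',b')$ with a given symmetric difference depends only on the size of that difference. So the number of colorings, when positive, depends only on whether $a=b$.
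\end{proof}

Define two orthogonal idempotent operators on pairs of colors by
\[
\Pi_0(ab;cd)=\tfrac1k\,\delta_{ab}\delta_{cd},\qquad \Pi_1(ab;cd)=\tfrac12\,J(ab;cd),
\]
and let $\Omega$ be the set of rational $t>0$ for which $\Pi_0+t\Pi_1$ is realizable. The next lemma switches many wires simultaneously. It is the main reason for taking $k$ odd.

\begin{lemma}\label{lem:switch}
Let $n\ge2$ be even and let $t,t'\in\Omega\cup\{1\}$. With indices modulo $n$, the following function of $a_1,\dots,a_n$ is realizable:
\[
t\prod_{j\text{ odd}}\delta_{a_ja_{j+1}}+t'\prod_{j\text{ even}}\delta_{a_ja_{j+1}}.
\]
\end{lemma}

\begin{proof}
Arrange $n(k-1)/2$ copies of $I$ in a cycle, linking the pair $(c,d)$ of each copy to the pair $(a,b)$ of the next. In any coloring, links with equal colors alternate with links with distinct colors. The signature is therefore a positive multiple of
\[
\prod_{i\text{ odd}}J(p_iq_i;p_{i+1}q_{i+1})+\prod_{i\text{ even}}J(p_iq_i;p_{i+1}q_{i+1}).
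\]
Inserting $\Pi_0+t\Pi_1$ in the link between copies $1$ and $2$ multiplies the first product by $t$ and leaves the second unchanged. In the same way, the next link lets us multiply the second product by $t'$.

For each $j\in[n]$, attach the $(k-1)/2$ pairs $(p_i,q_i)$ with $i\equiv j \pmod n$ to a new vertex, and call its remaining edge $a_j$. The first product now says that, for odd $j$, the vertices $j$ and $j+1$ see the same $k-1$ colors on these pairs. So it sums to a positive constant times $\prod_{j\text{ odd}}\delta_{a_ja_{j+1}}$. The second product behaves in the same way, with the same constant.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $n\ge2$ be even. If $\Phi$ and $\Psi$ are realizable functions on $[k]^n$, then so is every combination of $\Phi$ and $\Psi$ with positive rational coefficients.
\end{proposition}

\begin{proof}
A {\em pairing} is the signature of $n/2$ wires, with the ends in any order. Write $\langle\ ,\ \rangle$ for the standard inner product on functions on $[k]^n$. Any two pairings have positive inner product. By \eqref{eq:parity}, there are pairings $\Phi'$ and $\Psi'$ with $\langle\Phi,\Phi'\rangle>0$ and $\langle\Psi,\Psi'\rangle>0$. Let $\Theta$ be the pairing that matches $i$ with $i+n/2$. It is invariant under cyclic shifts of the indices.

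Take the gadget of Lemma~\ref{lem:switch} with $6n$ ends, and split the ends into $n$ consecutive groups of six. In group $i$, leave the first end free. Join the other five, in order, to end $i$ of $\Phi$, end $i$ of $\Phi'$, end $i$ of $\Theta$, end $i+1$ of $\Psi'$, and end $i+1$ of $\Psi$, with indices modulo $n$. This realizes
\begin{equation}\label{eq:sum}
t\,\langle\Phi',\Theta\rangle\langle\Psi',\Psi\rangle\,\Phi+t'\,\langle\Phi,\Phi'\rangle\langle\Theta,\Psi'\rangle\,\Psi .
\end{equation}

It remains to show that $t/t'$ can be any positive rational number. Joining two copies of $I$ along both $(c,d)$ and $(p,q)$ realizes a positive combination of $\Pi_0$ and $\Pi_1$, so $\Omega$ contains some $t_0$. The operator $\Pi_0$ is realized by two wires. For $t_1,t_2\in\Omega\cup\{0\}$, apply \eqref{eq:sum} with $\Phi=\Pi_0+t_1\Pi_1$, $\Psi=\Pi_0+t_2\Pi_1$, $\Phi'=\Psi'=k\Pi_0$, and $t=t'=1$. The two coefficients are equal, so $(t_1+t_2)/2\in\Omega\cup\{0\}$. Hence $\Omega$ contains $jt_0/2^l$ whenever $1\le j\le2^l$, and the ratios of these numbers exhaust the positive rationals.
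\end{proof}

We now return to polynomials. Let $\CC$ be the set of homogeneous Laurent polynomials that are nonnegative rational combinations of the $e_k^aW_H$, where $a\in\mathbb{Z}$ and $H$ is a multigraph. The set $\CC$ is closed under products and under sums in a fixed degree. Stars show that it contains every $e_i$ and $\bar e_i$. For a realizable function $\Phi$ on $[k]^{2D}$, where $D\ge1$, put
\[
Z_\Phi=\sum_{a\in[k]^{2D}}\Phi(a)\,(x_{a_1}\cdots x_{a_{2D}})^{-1/2}.
\]
By \eqref{eq:parity}, this is a symmetric polynomial of degree $D$ in $x_1^{-1},\dots,x_k^{-1}$. Let $\CC_D$ consist of $0$ and all these $Z_\Phi$.

\begin{proposition}\label{prop:cone}
The sets $\CC_D$ have the following properties.
\begin{enumerate}[(i)]
\item The set $\CC_D$ contains $\bar e_1^{\,D}$ and is closed under nonnegative rational combinations.
\item If $F\in\CC$ has degree $n$, then $e_k^{-a}F\in\CC_{ka-n}$ for all sufficiently large $a$.
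\item Let $0\ne Z\in\CC_D$ and $g\ge3$. For arbitrarily large $\nu$, there is a simple graph $H$ with $2\nu$ vertices and girth at least $g$, each component of which has maximum degree $k$, such that $W_H$ is a positive multiple of $e_k^\nu Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
A gadget made of $D$ wires gives $\bar e_1^{\,D}$, and the rest of (i) is Proposition~\ref{prop:sum}.

Consider a gadget without wires that has $2\nu$ vertices and signature $\Phi\neq0$. Let $H$ be obtained by deleting its dangling edges. Every coloring of $H$ extends to the gadget in the same number of ways, and a color used on $n_i$ dangling edges is used on $\nu-n_i/2$ edges of $H$. Thus $W_H$ is a positive multiple of $e_k^\nu Z_\Phi$. Any multigraph with $W_H\ne0$ arises in this way for all large $\nu$, after adding isolated vertices. Together with (i), this gives (ii).

For (iii), take a $k$-regular bipartite graph of girth greater than $g$, for instance the bipartite double cover of a graph from \cite{ES}. Cut one of its edges into two dangling edges. By K\H{o}nig's edge coloring theorem and \eqref{eq:parity}, this gadget realizes $\delta_{ab}$. Substitute it for every edge, including the dangling edges and wires, of a gadget giving $Z$. The signature changes by a positive scalar, and deleting the dangling edges leaves a graph $H$ as required. Increasing $g$ makes $\nu$ as large as we wish.
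\end{proof}

\section{Prescribed coefficients in finitely many variables}\label{sec:finite}

For a weakly decreasing $\lambda\in\mathbb{Z}^k$, let $s_\lambda=e_k^{-a}s_{\lambda+(a^k)}$ for any large $a$. For any $\gamma\in\mathbb{Z}^k$, let $\|\gamma\|=\sum_i|\gamma_i|$. Put $\sigma_j=s_{(1^j,0^{k-2j},(-1)^j)}$ for $0\le j<k/2$, so that $\sigma_0=1$. Let $Y_\theta$ be the part of degree zero in $\prod_{i=1}^k(x_i^{-1}+2\cos\theta+x_i)$. The dual Cauchy identity gives
\begin{equation}\label{eq:Ytheta}
\sin\theta\cdot Y_\theta=\sum_{j}\sin\bigl((k+1-2j)\theta\bigr)\,\sigma_j .
\end{equation}

Let $\mathcal{H}$ be the following finite family of multigraphs. Start with vertices $u_0,\dots,u_k$ and $v_1,\dots,v_{k-1}$, and attach a pendant edge to each of $u_1,\dots,u_k$. Then join $v_a$ to $u_b$ by $m_{ab}\ge0$ parallel edges, in any way that gives every $v_a$ degree $k$.

\begin{lemma}\label{lem:angle}
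If $0\le\theta\le k^{-1/2}$, then $Y_\theta$ is a nonnegative real combination of the $e_k^{-k}W_H$ with $H\in\mathcal{H}$.
\end{lemma}

\begin{proof}
Let $q_0=q>0$ and $q_1=\dots=q_k=1$, and sum $W_H$ over $\mathcal{H}$ with weights $\prod_{a,b}q_b^{-m_{ab}}/m_{ab}!$. The factorials remove the labels of parallel edges. Each color class matches all the $v_a$ into $\{u_0,\dots,u_k\}$, and it may use pendant edges only at the two vertices $u_b,u_c$ left over. Mark the pendant edge at $u_b$ by $y_b$, and set $y_0=0$. The weighted sum is then a positive multiple of
\[
e_k^{k-1}\,[y_1\cdots y_k]\prod_{i=1}^k\ \sum_{0\le b<c\le k}q_bq_c(1+y_bx_i)(1+y_cx_i).
\]
The inner sum is $A+Be_1(y)x_i+e_2(y)x_i^2$, where $A=\binom k2+kq$ and $B=k-1+q$. Since we extract a squarefree monomial in $y$, we may replace $e_2(y)$ by $e_1(y)^2/2$. The coefficient is therefore $k!$ times the part of degree $k$ in $\prod_i(A+Bx_i+x_i^2/2)$. Rescaling all the $x_i$ by $\sqrt{2A}$ shows that this is a positive multiple of $e_kY_\theta$, provided that
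\[
\cos^2\theta=\frac{B^2}{2A}=1-\frac1k+\frac{q^2}{k(k-1+2q)}.
\]
This equation has a solution $q>0$, because $\sin^2\theta<1/k$.
\end{proof}

\begin{example}
Take $k=9$ and $\theta=1/3$. The coefficient of $\sigma_0$ in \eqref{eq:Ytheta} is $\sin(10/3)<0$, so $[s_{9^9}]X_{L(H)}<0$ for some $H\in\mathcal{H}$. This already disproves Conjecture~\ref{conj:SG}.
\end{example}

\begin{remark}
The family $\mathcal{H}$ is modeled on the first example of \cite{MM,Pr}: for $k=4$, one of its members has line graph $G_1\sqcup K_4$. The coefficient extraction above is an instance of Stanley's $G$-analogues \cite{St98}. The quadratic in the proof was suggested by the work of Scott and Sokal \cite{SS} on inverse powers of $e_2$.
\end{remark}

Superposing the polynomials $Y_\theta$ isolates a single negative coefficient.

\begin{lemma}\label{lem:minusone}
Let $r\ge0$ and $k\ge16(r+1)^2$. Then $\CC$ contains an element $Y=-1+\sum_{j>r}y_j\sigma_j$ with all $y_j\ge0$.
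\end{lemma}

\begin{proof}
Put
\[
K(t)=\prod_{i=0}^r\cos^2\frac{\pi t}{2(k-2i)} .
\]
Expanding the product gives a finite sum $K(t)=\sum_\theta w_\theta\cos(\theta t)$ with $w_\theta\ge0$ and $0\le\theta\le\pi(r+1)/(k-2r)$. This bound is at most $k^{-1/2}$, since $\pi(r+1)\sqrt k\le\pi k/4$ and $2r\le k/32$. By \eqref{eq:Ytheta},
\[
\sum_\theta 2w_\theta\sin^2\theta\cdot Y_\theta=\sum_j\bigl(K(k-2j)-K(k+2-2j)\bigr)\sigma_j .
\]
The function $K$ vanishes at $k,k-2,\dots,k-2r$ and decreases on $[0,k-2r]$. It is positive at $k+2$, because $1<(k+2)/(k-2i)<3$ for $0\le i\le r$. So the coefficient of $\sigma_j$ is negative for $j=0$, zero for $1\le j\le r$, and nonnegative for $j>r$.

By Lemma~\ref{lem:angle}, some nonnegative real combination of the $e_k^{-k}W_H$ with $H\in\mathcal{H}$ has the required form. The coefficient vectors of all such combinations form a nonempty rational polyhedron, so one of them is rational.
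\end{proof}

\begin{theorem}\label{thm:finite}
Let $k\ge16(r+1)^2$ be odd, and let $f$ be a homogeneous rational combination of the $s_\lambda$ with $\|\lambda\|\le r$. Then there is $F\in\CC$, of the same degree as $f$, such that $F-f$ is a nonnegative combination of the $s_\lambda$ with $\|\lambda\|>r$.
\end{theorem}

By Proposition~\ref{prop:cone}, if $f\neq0$ then $F$ equals $X_G(x_1,\dots,x_k)$ for a line graph $G$, up to a positive scalar and a power of $x_1\cdots x_k$.

\begin{proof}
Let $\|\lambda\|\le r$. Let $\mu$ and $\eta$ be the partitions formed by the positive entries of $\lambda$ and of $-\lambda$. The product $e_{\mu'}\bar e_{\eta'}$ lies in $\CC$ and is Schur positive. It equals $s_\lambda$ plus terms that are lower in dominance order, and each of its monomials $x^\gamma$ has $\|\gamma\|\le r$. By triangularity, $f=f_+-f_-$, where $f_+$ and $f_-$ are nonnegative rational combinations of such products. With $Y$ as in Lemma~\ref{lem:minusone}, take
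\[
F=f_++Yf_-=f+\sum_{j>r}y_j\sigma_jf_- .
\]
By the Littlewood--Richardson rule, $\sigma_jf_-$ is Schur positive, and each $\lambda$ occurring in it has the form $(1^j,0^{k-2j},(-1)^j)+\gamma$ for a monomial $x^\gamma$ of $f_-$. Hence $\|\lambda\|\ge2j-r>r$.
\end{proof}

\section{Shapes with more than $k$ rows}\label{sec:long}

Theorem~\ref{thm:finite} says nothing about shapes with more than $k$ rows. We now show that disjoint cliques $K_k$, which only shift the shapes with $k$ rows, make these other coefficients positive. In this section $e_i$ and $s_\lambda$ are elements of the ring $\Sym$ of symmetric functions over $\mathbb{R}$. An extra variable $z$ is carried along for use in Section~\ref{sec:proof}.

For a partition $\rho$ with at most $k$ parts, write $m^k-\rho=(m-\rho_k,\dots,m-\rho_1)$. Below, $\rho$ and $\tau$ always have at most $k$ parts. Let $H$ be a graph with $2\nu$ vertices and $kν-D$ edges, where $D\ge1$ and $\nu\ge D+4k$. For $\rho\vdash D$ put $w_\rho=[s_{\nu^k-\rho}]X_{L(H)}$. We assume that
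\begin{equation}\label{eq:hyp}
\sum_{\rho\vdash D,\ \rho\subset\tau}w_\rho>0\qquad\text{for every }\tau\vdash D+1 .
\end{equation}
Taking $\tau=(D+1)$ gives $w_{(D)}>0$. No matching has more than $\nu$ edges, so $w_{(D)}$ is also the coefficient of $(x_1\cdots x_{k-1})^\nu x_k^{\nu-D}$. Hence $H$ has a proper $k$-edge-coloring in which the first $k-1$ color classes $M_1,\dots,M_{k-1}$ are perfect matchings.

Choose positive numbers $a_S$ for $S\subseteq E(H)$, with $a_\emptyset=1$, and set
\[
\widetilde X=\sum_{S\subseteq E(H)}a_S\,z^{|S|}X_{L(H-S)},\qquad u=\sum_{i=0}^k(i+1)z^ie_{k-i}.
\]

\begin{proposition}\label{prop:long}
For all sufficiently large $M$, the coefficient of $z^is_\lambda$ in $\widetilde Xu^M$ is positive for every pair $(i,\lambda)$ such that $i+|\lambda|=k(\nu+M)-D$, $\lambda_1\le\nu+M$, and either $i>0$ or $\ell(\lambda)>k$.
\end{proposition}

We use two classical theorems. The Edrei--Thoma theorem \cite{Ed,Th} says that a ring homomorphism $\epsilon\colon\Sym\to\mathbb{R}$ that is nonnegative on all Schur functions satisfies
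\[
\sum_{n\ge0}\epsilon(e_n)y^n=\exp(\gamma y)\prod_i\frac{1+\alpha_iy}{1-\beta_iy}
\]
for some $\gamma\ge0$ and summable nonnegative sequences $\alpha,\beta$. For such an $\epsilon$ and any graph $K$, splitting the colors into three sets gives
\begin{equation}\label{eq:thoma}
\epsilon(X_K)=\sum_{V(K)=A\sqcup B\sqcup C}X_{K[A]}(\alpha)\,(\omega X_{K[B]})(\beta)\,\gamma^{|C|}\ \ge0,
\end{equation}
since $\omega X_K$ is a nonnegative combination of power sums \cite[Corollary 2.7]{St95}. The inequality is strict if $K$ is $n$-colorable and $\epsilon(e_{n+1})>0$. Indeed, in that case $\gamma>0$, or some $\beta_i>0$, or more than $n$ of the $\alpha_i$ are positive. Choquet's theorem \cite[Section 3]{Ph} says that every point of a metrizable compact convex subset of a locally convex space is the barycenter of a probability measure on the extreme points.

Let $R\subset\Sym[z,t]$ be the algebra generated by $z$ and the $te_i$ with $i\ge0$. It has a basis consisting of the elements $z^is_\lambda t^m$ with $\lambda_1\le m$, which we call {\em basic}. A product of basic elements is a nonnegative integer combination of basic elements. The basic element $z^is_\lambda t^m$ has {\em level} $m$, {\em weight} $i+|\lambda|-km$, and {\em defect} $i+\lambda_{k+1}+\lambda_{k+2}+\cdots$. Let $V\subset R$ be the span of the basic elements of weight $-D$. Then $\xi=t^\nu\widetilde X$ lies in $V$. The elements
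\[
P=z+te_{k+1},\qquad U=tu,\qquad Q=t\sum_{i=1}^kz^{i-1}e_{k-i}
\]
have weights $1$, $0$, and $-1$.

\begin{lemma}\label{lem:occur}
Let $b$ be a basic element of level $m$.
\begin{enumerate}[(i)]
\item If $b$ has weight $-n$ with $0\le n\le m$, then $b$ occurs in $Q^nU^{m-n}$.
\item If $b\in V$ has positive defect and $m\ge D+2$, then $b$ occurs in $zQ^{D+1}U^{m-D-1}$ or in $te_{k+1}Q^{D+1}U^{m-D-2}$.
\item If $b\in V$ has defect $j\le2k$ and $m\ge\nu$, then its coefficient in $Q^DU^{m-D}$ is at least $\binom{m-\nu}{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=z^is_\lambda t^m$. For (i), split $|\lambda|$ into $m$ nonnegative parts $n_1,\dots,n_m$ that differ by at most one. Since $\lambda'$ has at most $m$ parts, it dominates this partition, so $s_\lambda$ occurs in $e_{n_1}\cdots e_{n_m}$. As $|\lambda|\le km-n$, all the parts are at most $k$, and at least $n$ of them are at most $k-1$. The power of $z$ is determined by the weight.

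For (ii), if $i>0$, apply (i) to $b/z$. Otherwise $\lambda$ has more than $k$ rows, and fewer than $k$ of them have length $m$. Remove a vertical strip of size $k+1$ that meets all the rows of length $m$ and otherwise uses the bottom rows. Then apply (i) at level $m-1$, followed by the Pieri rule.

For (iii), the first $k$ rows of $\lambda$ form $m^k-\tau$ with $\tau\vdash D+j$. Choose a chain $\tau^0\subset\dots\subset\tau^j=\tau$ that adds one box at a time. Choose also a way of building $z^i$ and the rows of $\lambda$ below row $k$ in $j$ steps, each adding a factor $z$ or a box. By (i), $t^\nu s_{\nu^k-\tau^0}$ occurs in $Q^DU^{\nu-D}$. Multiply by $U$ another $m-\nu$ times, and select any $j$ of these multiplications. At the $l$-th selected one, add boxes to $k-1$ of the first $k$ rows so that $\tau^{l-1}$ becomes $\tau^l$, and perform the $l$-th building step. At the others, add a box to each of the first $k$ rows. Row $k$ always has length at least $\nu-D-j\ge j$, so every shape along the way is a partition. Different selections give different Pieri chains ending at $b$.
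\end{proof}

A {\em state} is a linear functional $\varphi$ on $V$ that is nonnegative on basic elements and satisfies $\varphi(Uv)=\varphi(v)$ for all $v\in V$, as well as $\varphi(Q^D)=1$. By Lemma~\ref{lem:occur}(i), a state is at most $1$ on each basic element of level at least $D$, and these values determine it. So the states form a metrizable compact convex set under pointwise convergence. For the same reason, a nonnegative $U$-invariant functional that vanishes at $Q^D$ is zero.

For $m\ge\nu$, the basic elements of $V$ of level $m$ and defect zero are $b_{m,\rho}=t^ms_{m^k-\rho}$ with $\rho\vdash D$. Fix $\delta>0$ so small that \eqref{eq:hyp} still holds with $w_\rho-\delta$ in place of $w_\rho$, and put
\[
B_m=\sum_{\rho\vdash D}b_{m,\rho},\qquad \xi_m=\sum_{\rho\vdash D}(w_\rho-\delta)\,b_{m,\rho}.
\]

\begin{lemma}\label{lem:state}
For every state $\varphi$, the sequence $\varphi(\xi-\xi_m)$ has a positive limit as $m\to\infty$.
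\end{lemma}

\begin{proof}
These sequences are uniformly bounded. By Choquet's theorem and dominated convergence, we may assume that $\varphi$ is extreme.

Let $b$ be basic of weight $0$ and level $m$. By Lemma~\ref{lem:occur}(i), both $v\mapsto\varphi(bv)$ and $v\mapsto\varphi((U^m-b)v)$ are nonnegative and $U$-invariant. Their sum is $\varphi$, so extremality gives $\varphi(bv)=\psi(b)\varphi(v)$ for a constant $\psi(b)\ge0$. It follows that $\psi$ extends to a ring homomorphism on the part of $R$ of weight $0$. Let $p=\psi(PQ)$.

{\em Case 1: $p=0$.} Then $\varphi(PQ^{D+1})=0$. By Lemma~\ref{lem:occur}(ii), $\varphi$ vanishes on the basic elements of positive defect and level at least $\nu$. All terms of $Ub_{m,\rho}-b_{m+1,\rho}$ have positive defect, so $\varphi(b_{m,\rho})$ does not depend on $m$. Therefore $\varphi(\xi-\xi_m)=\delta\varphi(B_\nu)$. This is positive because $\varphi(Q^DU^{\nu-D})=1$.

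{\em Case 2: $p>0$.} By the Pieri rule, $PQB_m$ is a sum of boundedly many basic elements, each of level greater than $m$ and defect between $1$ and $2k$. By Lemma~\ref{lem:occur}(iii), $p\,\varphi(B_m)=\varphi(PQB_m)\to0$. Hence $\varphi(\xi_m)\to0$, and it remains to show that $\varphi(\xi)>0$.

Extend $\psi$ to $R$ as follows. If $f$ is homogeneous for the weight, choose $i,j\ge0$ such that $fP^iQ^j$ has weight $0$, and set $\psi(f)=p^{-i}\psi(fP^iQ^j)$. This does not depend on the choice. It defines a ring homomorphism that is nonnegative on basic elements, with $\psi(P)=p$ and $\psi(Q)=1$. It agrees with $\varphi$ on $V$, since
\[
p^D\varphi(v)=\varphi(vP^DQ^D)=\psi(vP^D)\varphi(Q^D)=p^D\psi(v).
\]

Let $j$ be least such that $c=\psi(te_j)$ is positive. Then $j\le k-1$, because $\psi(Q)>0$. Define a homomorphism $\epsilon\colon\Sym\to\mathbb{R}$ by $\epsilon(e_n)=\psi(te_{n+j})/c$. For $F\in\Sym$ with $t^mF\in R$, let $F^{[m]}$ be the coefficient of $(x_1\cdots x_j)^m$ in $F$, viewed as a symmetric function of the other variables. Since $F$ has degree at most $m$ in each variable, the map $t^mF\mapsto F^{[m]}$ is multiplicative. It sends $te_n$ to $e_{n-j}$, so
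\[
\psi(t^mF)=c^m\,\epsilon(F^{[m]}).
\]
For $m\ge\lambda_1$ it sends $t^ms_{(m^j,\lambda)}$ to $s_\lambda$. Hence $\epsilon$ is nonnegative on Schur functions.

The function $X_{L(H-S)}^{[\nu]}$ is the sum, over ordered $j$-tuples of disjoint perfect matchings of $H-S$, of the chromatic symmetric function of the line graph of the remaining edges. By \eqref{eq:thoma}, every term of
\[
\varphi(\xi)=c^\nu\sum_Sa_S\,\psi(z)^{|S|}\,\epsilon\bigl(X_{L(H-S)}^{[\nu]}\bigr)
\]
is nonnegative. Let $S_0=E(H)\setminus(M_1\cup\dots\cup M_j)$. If $\psi(z)>0$, the term with $S=S_0$ is positive. If $\psi(z)=0$, then $\epsilon(e_{k+1-j})=p/c>0$. Since the edges of $S_0$ can be properly colored with $k-j$ colors, the term with $S=\emptyset$ is then positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Suppose the statement fails. Then for infinitely many $n$ there is a basic element $b^{(n)}\in V$, of level $n$ and positive defect, whose coefficient in $\xi U^{n-\nu}$ is at most $0$. For $v\in V$ of level $m\le n$, put
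\[
\varphi_n(v)=\frac{[b^{(n)}]\,vU^{n-m}}{[b^{(n)}]\,Q^DU^{n-D}} .
\]
The denominator is positive by Lemma~\ref{lem:occur}(i), and $\varphi_n$ satisfies the conditions for a state up to level $n$. A subsequence therefore converges pointwise to a state $\varphi$ with $\varphi(\xi)\le0$.

By the Pieri rule, $U\xi_m-\xi_{m+1}$ is a combination of boundedly many basic elements, with bounded coefficients, each of level $m+1$ and defect between $1$ and $k$. Those of defect $1$ are $zt^{m+1}s_{(m+1)^k-\tau}$ and $t^{m+1}s_{((m+1)^k-\tau,\,1)}$ with $\tau\vdash D+1$. Their coefficients are $2$ and $1$ times $\sum_{\rho\subset\tau}(w_\rho-\delta)$, so they are positive. On those of larger defect, Lemma~\ref{lem:occur}(iii) bounds $\varphi_n$ by $O(m^{-2})$, uniformly in $n>m$. So there is a constant $A$ such that
\[
\varphi_n(\xi_m)-\varphi_n(\xi_{m+1})\ge-A/m^2
\]
for all large $m$ and all $n>m$. Also $\varphi_n(\xi_n)=0$, since $b^{(n)}$ has positive defect. Summing these inequalities and letting $n\to\infty$ gives $\varphi(\xi_m)\ge-A/(m-1)$. Thus $\limsup_m\varphi(\xi-\xi_m)\le0$, which contradicts Lemma~\ref{lem:state}.
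\end{proof}

\section{Connected line graphs with prescribed coefficients}\label{sec:proof}

We join the components through one large clique. Let $G'$ be a graph with $n$ vertices and components $G'_1,\dots,G'_q$, and fix a nonempty clique $N_c$ in each $G'_c$. For $m\ge q$, form $G^{(m)}$ from $G'\sqcup K_m$ by choosing distinct vertices $f_1,\dots,f_q$ of $K_m$ and joining each $f_c$ to all of $N_c$. Let $\ao(S)$ be the number of acyclic orientations of the subgraph of $G^{(m)}$ induced by $S$, and put
\[
\widetilde X_c=\sum_{S\subseteq V(G'_c)}\ao(S\cup\{f_c\})\,z^{|S|}X_{G'_c-S}.
\]

\begin{lemma}\label{lem:hub}
If $i\ge0$ and $i+|\lambda|=n$, then
\[
\lim_{m\to\infty}\frac1{m!}\,[s_{\lambda+(1^{m+i})}]X_{G^{(m)}}=[z^is_\lambda]\prod_{c=1}^q\widetilde X_c .
\]
\end{lemma}

\begin{proof}
Applying $\omega$ and the bialternant formula gives
\[
[s_{\lambda+(1^{m+i})}]X_{G^{(m)}}=[z^{m+i}s_{\lambda'}(y)]\ (\omega X_{G^{(m)}})(z,y_1,y_2,\dots)\prod_j(1-y_j/z).
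\]
For any graph $K$, the value $(\omega X_K)(1)$ is the absolute value of its chromatic polynomial at $-1$, which counts its acyclic orientations \cite{St73}. Hence
\[
(\omega X_{G^{(m)}})(z,y)=\sum_{V(G^{(m)})=S\sqcup T}\ao(S)\,z^{|S|}\,(\omega X_{G^{(m)}[T]})(y).
\]
Only the sets $T$ with $|T|\le n$ matter. Fix $T'=T\cap V(G')$ and the number $b$ of vertices of $T$ in $K_m$. There are $O(m^{b-1})$ such sets $T$ containing some $f_c$. Each has $\ao(S)=O((m-b)!)$, so together they contribute $o(m!)$. For each of the other $\binom{m-q}{b}$ sets, $X_{G^{(m)}[T]}=b!\,e_b\,X_{G'[T']}$. Moreover,
\[
\ao(S)=(m-b)!\prod_c\ao\bigl((S\cap V(G'_c))\cup\{f_c\}\bigr),
\]
because the number of acyclic orientations is multiplicative when graphs are glued at a vertex. Thus, in each degree in $y$,
\[
\frac{(\omega X_{G^{(m)}})(z,y)}{m!\,z^m}\ \longrightarrow\ \Bigl(\omega\prod_c\widetilde X_c\Bigr)(y)\,\sum_{b\ge0}h_b(y)z^{-b}.
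\]
The last sum cancels against $\prod_j(1-y_j/z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=d+3$, and let $k\ge16(r+1)^2$ be odd.

{\em Step 1: the shapes with $k$ rows.} Work in $k$ variables. Let $\mathcal{B}$ be the set of weakly decreasing $\lambda\in\mathbb{Z}^k$ with sum $d-1$ and $\|\lambda\|\le r$. It contains the set $\mathcal{W}$ of the vectors $\hat\mu=(\mu,0,\dots,0,-1)$ with $\mu\vdash d$. Choose an integer $L>\sum_\mu|c_\mu|$, and put
\[
f=\sum_{\mu\vdash d}c_\mu s_{\hat\mu}+L\sum_{\lambda\in\mathcal{B}\setminus\mathcal{W}}s_\lambda .
\]
Apply Theorem~\ref{thm:finite} to $f$ to get $F\in\CC$, and to $-s_\lambda$ to get $F_\lambda\in\CC$ for each $\lambda\in\mathcal{B}$. By Proposition~\ref{prop:cone}(ii), there is $a\ge r$ such that $e_k^{-a}F$ and all the $e_k^{-a}F_\lambda$ lie in $\CC_D$, where $D=ka-d+1$. Write $e_k^a\bar e_1^{\,D}=\sum_\lambda n_\lambda s_\lambda$. Here $n_\lambda>0$ for every $\lambda$ with sum $d-1$ and $\lambda_1\le a$. Set
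\[
Z=F+e_k^a\bar e_1^{\,D}+\sum_{\lambda\in\mathcal{B}}n_\lambda F_\lambda .
\]
Then $e_k^{-a}Z\in\CC_D$, so $Z$ involves only those $s_\lambda$ with $\lambda_1\le a$. The coefficients of $Z$ agree with those of $f$ on $\mathcal{B}$. They are positive at every $\lambda\notin\mathcal{W}$ with sum $d-1$ and $\lambda_1\le a$. Proposition~\ref{prop:cone}(iii) gives a graph $H$ of girth at least $g$, with $2\nu$ vertices and $\nu\ge D+4k$, such that $W_H$ is a positive multiple of $e_k^{\nu-a}Z$.

We check \eqref{eq:hyp}. Each sum there is, up to a positive factor, the sum of the coefficients of $Z$ at the vectors obtained from a fixed vector $\eta$ by raising one entry by $1$. It is a nonempty sum of positive terms unless $\eta$ comes from some $\hat\mu$ by lowering an entry. If the lowered entry is a part of $\mu$, raise the last entry of $\eta$. Otherwise raise its first entry. In either case we reach an element of $\mathcal{B}\setminus\mathcal{W}$, so the sum is at least $L-\sum_\mu|c_\mu|>0$.

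{\em Step 2: the graph.} Add $M$ disjoint stars $K_{1,k}$ to $H$, and let $G'$ be the line graph of the result. It has $n=k(\nu+M)-D$ vertices. Next add a new vertex, join it to one vertex of degree $k$ in every component, and attach one or more leaves to it so that its degree is $m$. The resulting graph is connected and has the same girth as $H$. Its line graph is $G=G^{(m)}$, with $|N_c|=k$ for every $c$. Since $H$ has a perfect matching, $\alpha(G)=\nu+M+1$. Since $G$ contains $K_m$, every shape in $X_G$ has the form
\begin{equation}\label{eq:shapes}
\lambda+(1^{m+i})\qquad\text{with}\qquad i\ge0,\quad i+|\lambda|=n,\quad\lambda_1\le\nu+M .
\end{equation}

A component that comes from a star has
\[
\widetilde X_c=\sum_{i=0}^k\binom ki(i+1)!\,z^i\,(k-i)!\,e_{k-i}=k!\,u .
\]
The product of the other $\widetilde X_c$ has the form of $\widetilde X$ in Section~\ref{sec:long}. Fix $M$ as in Proposition~\ref{prop:long}. There are then finitely many pairs $(i,\lambda)$ in \eqref{eq:shapes}. By Lemma~\ref{lem:hub}, for large $m$, all the shapes with $i>0$ or $\ell(\lambda)>k$ have positive coefficients in $X_G$.

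{\em Step 3: the remaining coefficients.} These are at the shapes $\lambda+(1^m)$ with $\ell(\lambda)\le k$, and we compute them exactly. They are the Schur coefficients of the polynomial obtained by dividing $X_G(x_1,\dots,x_m)$ by $x_1\cdots x_m$ and then setting $x_{k+1}=\dots=x_m=0$. This polynomial enumerates the colorings of $G$ by $[m]$ in which $G'$ uses only colors in $[k]$. In such a coloring every $N_c$ uses all of $[k]$, so the only condition on $K_m$ is that no $f_c$ has a color in $[k]$. For large $m$, the polynomial is therefore a positive multiple of $e_k^MW_H$, and hence of $e_k^{\nu+M-a}Z$. In particular $\chi(G)=m$. Both assertions now follow from Step 1, with $N=\nu+M-a+1$ and $\Lambda=(N^{k-1},N-1,1^{m-k})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
The line graph of a forest $T$ is Schur positive by an argument of Pawlowski \cite[Section 2.3]{Pa}, which we recall. For each vertex $v$, let $A_v$ be the signed sum of all permutations of the edges at $v$. The sum of the signs of those permutations that preserve a given coloring is $1$ if the edges at $v$ have distinct colors, and $0$ otherwise. Since $T$ is a forest, if we choose one permutation at each vertex, then the cycles of their product, taken in any order, are the orbits of the group they generate. Hence $X_{L(T)}$ is the image of $\prod_vA_v$ under the map that sends a permutation to the power sum of its cycle type. So $[s_\lambda]X_{L(T)}$ is the trace of $\prod_vA_v$ in the irreducible representation indexed by $\lambda$. Grouping the factors by the two sides of a bipartition of $T$ writes this operator as a product of two positive semidefinite operators. Its trace is therefore nonnegative.

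Now take $G$ from Theorem~\ref{thm:main} with some $c_\mu<0$. Choose an induced subgraph of $G$ that is minimal subject to not being Schur positive. It is a line graph. It has at least $g$ vertices, since smaller induced subgraphs of $G$ are line graphs of forests. As $g$ is arbitrary, the corollary follows.
\end{proof}

\begin{remark}
If connectivity is not required, the graph $G'$ from Step 2 already works, by the case $i=0$ of Proposition~\ref{prop:long}. It has the prescribed coefficients with $\Lambda$ of the form $(N^{k-1},N-1)$, and it has no other negative coefficient. Its maximum degree is at most $2k-2$, which can be taken to be $O(d^2)$ independently of $g$ and the $c_\mu$.
\end{remark}

\begin{remark}
The partition $\Lambda$ depends on the $c_\mu$, and the compactness argument in Section~\ref{sec:long} gives no bound on its size. Theorem~\ref{thm:main} therefore does not decide which individual partitions $\lambda$ satisfy $[s_\lambda]X_G\ge0$ for all claw-free $G$. In particular, we do not know whether a negative coefficient can occur at a shape with three rows, at a shape with two columns, or in a claw-free graph with independence number three.
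\end{remark}

\end{document}
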